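\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ss}{\mathcal{S}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Willmore surfaces in the $4$--sphere with prescribed energy and normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Holomorphic data produce critical points of the Willmore energy
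$\W=\int|H|^2$ in two ways. One can project a holomorphic curve in
$\CP^3$ to $S^4$ by the twistor map, or one can invert a minimal
surface in $\R^4$ with planar ends. We say that these Willmore surfaces
are of \emph{holomorphic type}. Bryant \cite{Bryant} discovered that
all Willmore spheres in $S^3$ are of this type, and Ejiri \cite{Ejiri}
and Montiel \cite{Montiel} extended this to $S^4$. Leschke, Pedit and
Pinkall \cite{LPP} proved the same for Willmore tori in $S^4$ whose
normal bundle has degree $v\neq0$, see also \cite{Bohle}. They singled
out $|v|>2\deg K$, with $K$ the canonical bundle, as the corresponding
range in higher genus. This range was taken up in \cite{LP} by means of
Willmore sequences.

These classification theorems do not say which surfaces exist. A
surface of holomorphic type has three invariants: its conformal
structure, its normal bundle degree $v$, which is even, and its energy
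$4\pi n$, where $n$ is a positive integer. For minimal surfaces the
existence question involves residue and period conditions. In $\R^3$
it was studied for spheres in \cite{Bryant,Bryant2} and for tori with
few ends in \cite{KS}. In $\R^4$, Lamm and Sch\"atzle \cite{LS}
realized each $n\ge3$ on every conformal torus, without prescribing
$v$. We show that, in every genus, all three invariants can be
prescribed once $n$ is large, subject to a single inequality.

\begin{theoremA}
Let $M$ be a compact Riemann surface of genus $g$ and let $n$ be a
positive integer with $n\ge 16g-4$. There is a conformal Willmore
immersion $M\to S^4$ of holomorphic type with energy $4\pi n$ and normal
bundle degree $v$ if and only if $v$ is even and
\[
|v|=2n+\deg K\qquad\text{or}\qquad |v|\le n+2\deg K\,.
\]
\end{theoremA}

The first alternative is that of twistor projections. For $g=0$ the
theorem lists the invariants of all Willmore spheres in $S^4$. For tori
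with nontrivial normal bundle we can remove the restriction on $n$, and
so complete the classification in \cite{LPP} by the corresponding
existence theorem.

\begin{theoremB}
Let $M$ be any Riemann surface of genus one and let $v\ne0$ be even. The
energies of the conformal Willmore immersions $M\to S^4$ with normal
bundle degree $v$ are precisely the numbers
\[
4\pi n\,,\qquad n\ge\max(3,|v|)\,,
\]
together with $2\pi|v|$ in case $|v|\ge6$.
\end{theoremB}

We also obtain a sharp gap theorem for arbitrary Willmore immersions.
If $|v|\ge10g-4$, then in every conformal class the least energy of a
Willmore immersion which is not a twistor projection equals
$4\pi(|v|-2\deg K)$, see Corollary~\ref{c:gap}.

The proofs start from the fact that, once one of the two Gau{\ss} maps
of a minimal surface in $\R^4$ is fixed, the residue and period
conditions are linear. Their index is positive exactly when
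$|v|>2\deg K$. The ends must be chosen among the critical points of
the Gau{\ss} map, a principle known in $\R^3$ from Bryant
\cite{Bryant2}, Montiel and Ros \cite{MR}, and Ejiri and Kotani
\cite{EK}. We solve the linear problem when all critical points are
ends. Two perturbations then reach the remaining cases. The first
raises $n$ and keeps $v$. The second lowers $|v|$, and a mapping degree
argument carries it past the point where the index stops being
positive.

Our results have the following limits. For $g\ge2$ they do not determine
the least $n$ when $|v|<10g-4$, and we do not expect the constant
$16g-4$ to be optimal. On surfaces which are not of holomorphic type
they give only the energy estimates of Lemma~\ref{l:pluecker}. In
particular, they do not decide whether the bound $\W\ge2\pi^2$, recently
proved for tori in all codimensions by Ni and Wang \cite{NW}, extends to
oriented surfaces of higher genus in $S^4$.

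\section{Preliminaries and energy estimates}
Throughout, $M$ is a compact connected Riemann surface of genus $g$, and
$f:M\to S^4$ is a conformal immersion. The energy
$\W(f)=\int|H|^2$ is computed after a stereographic projection from a
point off the surface, so that round spheres have energy $4\pi$. A
reflection of $S^4$ changes the sign of $v$. By a twistor projection we
mean one for either orientation of $S^4$.

We view $f$ as a line subbundle $L$ of the trivial $\H^2$--bundle, with
mean curvature sphere congruence $S$ and Hopf field $A$. The following
facts are taken from \cite{BFLPP,FLPP,LPP}.
\begin{enumerate}
\item[(i)] We have $v=2\deg L-\deg K$. The quaternionic holomorphic line
bundle $L^{-1}$ has Willmore energy $\W(f)+4\pi\deg L$, which is a
positive multiple of $\|A\|^2$. Moreover, $A=0$ if and only if the
twistor lift of $f$ is a holomorphic curve in $\CP^3$. This curve then
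has degree $-\deg L$.
\item[(ii)] The $1$--form $A$ has image in $L$ and $*A=SA=-AS$. The
immersion is Willmore if and only if $d*A=0$, and then $A$ is zero or
has isolated zeros.
\item[(iii)] The holomorphic bundle $KL$ paired with $L^{-1}$ has the
same Willmore energy as $L^{-1}$. Its holomorphic sections are the
closed $\H^2$--valued $1$--forms $\omega$ with values in $L$ and
$*\omega=S\omega$.
\item[(iv)] (Pl\"ucker formula) A quaternionic holomorphic line bundle
of degree $e$ with $m$ independent holomorphic sections has Willmore
energy at least $4\pi m\bigl((m-1)(1-g)-e\bigr)$.
\end{enumerate}
Applying (i) to $f$ and to its mirror image gives Friedrich's inequality
\cite{Friedrich}
\begin{equation}\label{e:friedrich}
\W(f)\ge2\pi(|v|-\deg K)\,,
\end{equation}
with equality exactly for twistor projections. The next lemma uses the
Pl\"ucker formula in the manner of \cite{LPP,LP}.

\begin{lemma}\label{l:pluecker}
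Let $f$ be Willmore. If $f$ is not a twistor projection, then
$\W(f)\ge4\pi(|v|-2\deg K)$. If $f$ is not of holomorphic type, then also
$\W(f)\ge6\pi(|v|-3\deg K)$.
\end{lemma}

\begin{proof}
We may assume $v=-2k\le0$. Then $KL$ has degree $3(g-1)-k$ and Willmore
energy $\W(f)+4\pi(g-1-k)$. By (ii) and (iii) the forms $*A\psi$ with
$\psi\in\H^2$ are holomorphic sections of $KL$. They span a space of
dimension $m\le2$, and $m\ge1$ unless $f$ is a twistor projection. If
$m=1$, then the kernel of $A$ is a constant line. It is invariant under
$S$, so all mean curvature spheres contain one point, and $f$ is an
inverted minimal surface. The two estimates are (iv) with $m=1$ and
$m=2$.
\end{proof}

We now turn to minimal surfaces. Let $D\subset M$ be a set of $n\ge1$
points. A conformal minimal immersion $F:M\setminus D\to\R^4$ has
\emph{planar ends} if $\partial F$ has a double pole without residue at
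each point of $D$. This holds if and only if $F$ extends to a smooth
immersion $f:M\to S^4=\R^4\cup\{\infty\}$ with $f^{-1}(\infty)=D$. In this
case $f$ is Willmore and $\W(f)=4\pi n$, see \cite{Bryant,Montiel}.

Write $F=(F_1,F_2)$ with values in $\C^2$. Conformality says that the
matrix on the left of
\begin{equation}\label{e:matrix}
\begin{pmatrix}\partial F_1&\partial F_2\\
\partial\bar F_2&-\partial\bar F_1\end{pmatrix}
=\begin{pmatrix}\theta&G\theta\\ \tilde\theta&G\tilde\theta\end{pmatrix}
\end{equation}
has rank one. The meromorphic functions $G$ and
$\tilde G=\tilde\theta/\theta$ are the two Gau{\ss} maps of $F$
\cite{HO}. We denote their degrees by $d$ and $\tilde d$. Replacing $F_2$
by $\bar F_2$ interchanges them. The action of $\mathrm{SU}(2)$ on $\C^2$
rotates $G$ and fixes $\tilde G$, so we can arrange that the polar
divisor $P$ of $G$ avoids any given finite set.

Put $\Theta=(\theta,\tilde\theta)$. The induced metric is
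$(1+|G|^2)|\Theta|^2$. Hence, if $P$ avoids $D$, the data $(G,\Theta)$
define a minimal immersion with planar ends at $D$ if and only if
\begin{itemize}
\item $\Theta$ is a nowhere vanishing holomorphic section of
$K(2D-P)\otimes\C^2$,
\item $\Theta$ and $G\Theta$ have no residues, and
\item the cohomology classes in $H^1(M,\C)$ satisfy
\end{itemize}
\begin{equation}\label{e:periods}
[\theta]=\overline{[G\tilde\theta]}\,,\qquad
[G\theta]=-\overline{[\tilde\theta]}\,.
\end{equation}

\begin{lemma}\label{l:degrees}
For a minimal immersion with $n$ planar ends we have
\[
d+\tilde d=2n+\deg K\,,\qquad |v|=|\tilde d-d|\,.
\]
It is a twistor projection if and only if one Gau{\ss} map is constant.
Otherwise each end is a critical point of both Gau{\ss} maps, and
$|v|\le n+2\deg K$.
\end{lemma}

\begin{proof}
The first formula holds because $\tilde d=\deg K(2D-P)$. By
\eqref{e:matrix}, $\partial F$ spans the line $\tilde\ell\otimes\ell$ in
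$\C^4=\C^2\otimes\C^2$, where $\ell$ and $\tilde\ell$ are the line bundles
on $M$ defined by $G$ and $\tilde G$. The complexified normal bundle is
the sum of the isotropic lines $\tilde\ell\otimes\ell^\perp$ and
$\tilde\ell^\perp\otimes\ell$, of degrees $\pm(\tilde d-d)$. The
differential of an inversion is a multiple of the reflection along
$F/|F|$, and this vector becomes tangent at an end. Thus the extension
of the normal bundle across $D$ is the normal bundle of $f$, which gives
the second formula. The claim on twistor projections now follows from
\eqref{e:friedrich}.

At an end one component of $\Theta$ has a double pole. Since neither
$\Theta$ nor $G\Theta$ has a residue, $dG$ vanishes there, and by symmetry
so does $d\tilde G$. If $0<d\le\tilde d$, the Riemann--Hurwitz formula
gives $n\le2d+\deg K=2n+2\deg K-|v|$.
\end{proof}

\section{Minimal surfaces with a given Gau{\ss} map}
We call a pair $(G,D)$ \emph{admissible} if $G$ is a meromorphic function
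of degree $d>0$ whose polar divisor $P$ satisfies $H^1(\mathcal O(P))=0$,
and $D$ is a set of $n>d/2$ simple critical points of $G$, disjoint from
$P$, on which $G$ is not constant. We put
\begin{equation}\label{e:k}
k=n+g-1-d\,.
\end{equation}
Let $\Ss\subset H^0(K(2D-P))$ be the space of forms without residues. For
$\theta\in H^0(K(2D-P))$ and $p\in D$ we have
$\Res_pG\theta=G(p)\Res_p\theta$, so $G\theta$ has no residues when
$\theta\in\Ss$. Let $\V\subset\Ss^2$ be the real vector space of
solutions of \eqref{e:periods}. We call $\Theta\in\V$ \emph{immersive} if
it has no zeros as a section of $K(2D-P)\otimes\C^2$. It then defines a
minimal immersion with $n$ planar ends and $\tilde d=d+2k$, so that
$|v|=2|k|$.

Choose $a,b\in D$ with $G(a)\ne G(b)$, and cycles
$\gamma_1,\dots,\gamma_{2g}$ which avoid $D\cup P$ and form a homology
basis of $M$. Consider the real linear map
\begin{gather*}
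\Lambda:H^0(K(2D-P))^2\to(\C^2)^{n-2}\oplus(\C^2)^{2g}\,,\\
\Lambda\Theta=\Bigl((\Res_p\Theta)_{p\in D\setminus\{a,b\}},\
\Bigl(\int_{\gamma_i}\theta-\overline{G\tilde\theta},\
\int_{\gamma_i}G\theta+\overline{\tilde\theta}\Bigr)_{i}\Bigr)\,.
\end{gather*}
If $\Lambda\Theta=0$, the residue theorem for $\Theta$ and $G\Theta$ shows
that the residues at $a$ and $b$ vanish as well. Thus $\ker\Lambda=\V$.
We call $(G,D)$ \emph{regular} if $\Lambda$ is onto. Since
$h^0(K(2D-P))=2n-d+g-1$, this is equivalent to
\begin{equation}\label{e:index}
\dim_\R\V=4(k+2-2g)\,.
\end{equation}
In particular, regularity depends neither on the above choices nor on
rotations of $G$ which keep $P$ away from $D$.

\begin{rem}
For $k\ge0$ the right hand side of \eqref{e:index} is positive exactly
when $|v|=2k>2\deg K$. This is the threshold proposed in \cite{LPP}.
\end{rem}

\begin{lemma}\label{l:base}
Let $G$ have degree $d\ge2$, simple poles and simple critical points,
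and assume $H^1(\mathcal O(P))=0$. Let $D$ be the set of all critical
points. Then $(G,D)$ is regular and $\V$ contains an immersive element.
Here $n=2d+2g-2$ and $k=d+3g-3$.
\end{lemma}

\begin{proof}
The pair is admissible, since a nontrivial covering of $\CP^1$ has at
least two branch values.

Let $\mathcal E$ be the sheaf of holomorphic sections of $K(2D-P)$
without residues. The operator $w\mapsto d(dw/dG)$, which underlies the
classical integral--free representation of minimal surfaces
\cite{Eisenhart}, gives an exact sequence of sheaves
\[
0\to\C\oplus\C G\to\mathcal O(P)\to\mathcal E\to0\,.
\]
This is clear away from $D\cup P$. At a pole, with $G=1/z$ and
$w=\phi/z$, the image of $w$ is $-z\phi''dz$. At a critical point, with
$G=G(p)+z^2$, it is $d(w'/2z)$. In both cases we obtain exactly the
germs of $\mathcal E$. A local preimage of $\theta\in\Ss$ is
$G\int\theta-\int G\theta$. Hence the connecting homomorphism is, up to
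signs, the period map $\theta\mapsto([\theta],[G\theta])$. As
$H^1(\mathcal O(P))=0$, it maps $\Ss$ onto $H^1(M,\C)^2$, and
\[
\dim\Ss=(d+1-g)-2+4g=k+2\,.
\]
It follows that \eqref{e:index} holds, and that each $\theta\in\Ss$ is
the first component of some element of $\V$.

Next we show that $\Ss\subset H^0(K(E))$, where $E=2D-P$, has no base
point. Suppose that $p$ is one, and let $z$ be a coordinate centered at
$p$. On $H^0(K(E))$ the evaluation at $p$ is the functional
$\theta\mapsto\Res_p(z^{E(p)-1}\theta)$. It vanishes on $\Ss$, so it equals
$\sum_{q\in D}c_q\Res_q$ for some constants $c_q$. Put $c_q=0$ for
$q\notin D$. By Serre duality there is a meromorphic function $u$ with
\[
\ord_q(u+c_q)\ge E(q)\quad(q\ne p)\,,\qquad \ord_p(u+c_p)=E(p)-1\,.
\]
Away from $p$, the function $u$ has at most simple poles along $P$ and
is critical along $D$. Therefore
\[
t=du/dG\,,\qquad s=Gt-u
\]
are holomorphic on $M\setminus\{p\}$. At $p$, the function $t$ has a simple
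pole if $p\in D\cup P$ and a double pole otherwise. In each case $s$ has
a pole of order at most two. Since $ds=G\,dt$ and $G$ is not constant,
the functions $1,t,s$ are independent elements of $H^0(\mathcal O(2p))$.
This forces $g=0$. Then $t$ and $s$ are polynomials of degree at most two
in a global coordinate, and $G=ds/dt$ has degree at most one. This
contradicts $d\ge2$.

Finally, \eqref{e:periods} is invariant under
$(\theta,\tilde\theta)\mapsto(\lambda\theta,\bar\lambda\tilde\theta)$ for
$\lambda\in\C$, and under
$(\theta,\tilde\theta)\mapsto(\tilde\theta,-\theta)$. These maps generate
an action of $\H$. The evaluation $\V\to\C^2$ at any point of $M$ is
nonzero and has invariant image, so it is onto. Thus the pairs
$(p,\Theta)\in M\times\V$ with $\Theta(p)=0$ form a manifold of dimension
$\dim_\R\V-2$. Its projection to $\V$ has measure zero, and almost every
$\Theta\in\V$ is immersive.
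\end{proof}

On a torus the lemma gives $k=d\ge2$. The value $k=1$ needs an explicit
computation.

\begin{lemma}\label{l:three}
On every torus $M=\C/\Gamma$ there is a regular pair with $d=2$, $n=3$ and
$k=1$ for which $\V$ contains an immersive element.
\end{lemma}

\begin{proof}
Let $\alpha=[dz]$ and write $[\wp\,dz]=s\alpha+t\bar\alpha$. By Legendre's
relation $t=-\pi/\mathrm{area}(M)$ is real and nonzero. Let $D$ consist
of the three nonzero half periods $\omega_j$, let $e_j=\wp(\omega_j)$, and
put $G=\wp-s-c$ with a constant $c$ to be chosen.

The space $H^0(K(2D-P))$ is spanned by the three forms
$dz/(\wp-e_j)$, which have no residues, and by $dz/\wp'$, which has
residues. Hence $\Ss$ has the basis
\[
\theta_j=\frac{c_j\,dz}{\wp-e_j}=(\wp(z+\omega_j)-e_j)\,dz\,,\qquad
c_j=3e_j^2-\tfrac14g_2\ne0\,.
\]
Equivalently, $\Ss$ consists of the forms $q(\wp)\,dz/\wp'^2$, where $q$
is a polynomial of degree at most two. For $\theta=\sum a_j\theta_j$ put
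\[
x_0=\sum a_j\,,\quad x_1=\sum a_j(e_j-s)\,,\quad
x_2=\sum a_j\bigl(c_j-(e_j-s)^2\bigr)\,.
\]
The coefficients are polynomials in $e_j$ of degrees $0,1,2$, so these
are linear coordinates on $\Ss$. From
$[\theta_j]=(s-e_j)\alpha+t\bar\alpha$ and
$(\wp-s)\theta_j=c_j\,dz+(e_j-s)\theta_j$ we get
\[
[\theta]=-x_1\alpha+tx_0\bar\alpha\,,\qquad
[G\theta]=(x_2+cx_1)\alpha+t(x_1-cx_0)\bar\alpha\,.
\]
If $\tilde\theta$ has coordinates $\tilde x_i$, then \eqref{e:periods}
becomes
\begin{align*}
\tilde x_1&=t\,\overline{(x_1-cx_0)}\,,&
t\tilde x_0&=-\overline{(x_2+cx_1)}\,,\\
\tilde x_2+c\tilde x_1&=t\bar x_0\,,&
t(\tilde x_1-c\tilde x_0)&=-\bar x_1\,.
\end{align*}
The first three equations determine $\tilde\theta$. The last one then
reads
\[
\ell_c(\theta):=-t^2c\,x_0+(1+t^2+|c|^2)\,x_1+\bar c\,x_2=0\,.
\]
Thus $\V\cong\ker\ell_c$ has real dimension $4$, and $(G,D)$ is regular.

Let $0\ne(\theta,\tilde\theta)\in\V$. Since $(\tilde\theta,-\theta)\in\V$,
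both components lie in $\ker\ell_c$. They are independent: if
$\tilde\theta=\mu\theta$, then \eqref{e:periods} gives
$[\theta]=-|\mu|^2[\theta]$, hence $[\theta]=[G\theta]=0$ and $\theta=0$.
So $\theta$ and $\tilde\theta$ have a common zero only if $\ell_c$ is a
multiple of the evaluation of the quadratic polynomial $q$ at a point of
$\CP^1$. Such functionals form a conic in the projective plane of
$\Ss^*$. If $\ell_c$ lay on this conic for all $c$, so would
$[-t^2c:1+t^2+cc':c']$ for all independent $c,c'\in\C$. These points fill
an open set of the plane. Hence some $c$ yields an immersive element.
\end{proof}

\section{Creating new ends}
We shall use the following standard fact. If $E_y$ is a continuous
family of divisors of positive degree, the spaces $H^0(K(E_y))$ have
constant dimension and form a vector bundle over the parameter space.
Along a continuous section of this bundle, the coefficient functions
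with respect to continuously varying local frames of $K(E_y)$ converge
locally uniformly.

Let $\Theta\in\V$ be immersive with $\tilde G$ not constant. A critical
point of $\tilde G$ which does not belong to $D$ will be called a
\emph{spare point}. If $\Phi$ is the $\C^2$--valued coefficient of $\Theta$
in a local frame, the critical points of $\tilde G$ are the zeros of
$\det(\Phi,\Phi')$.

\begin{lemma}\label{l:raise}
Let $(G,D)$ be regular with $k\ge0$, and let $\Theta^0\in\V$ be immersive
with at least $j$ spare points. Then there is a regular pair with the
numbers $d+1$, $n+1$, $k$ in place of $d$, $n$, $k$, which has an immersive
element with at least $j+1$ spare points.
\end{lemma}

\begin{proof}
Since $\tilde d=d+2k>0$, we can choose a point $p_0\notin D\cup P$, off
the cycles $\gamma_i$, which is critical neither for $G$ nor for
$\tilde G$. Let $z$ be a coordinate centered at $p_0$ and write
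$\Theta^0=\Theta^0(z)dz$. Then $\Theta^0(0)$ and $(\Theta^0)'(0)$ are
independent vectors. As $H^1(\mathcal O(P))=0$, there is
$h\in H^0(\mathcal O(P+p_0))$ with principal part $1/z$ at $p_0$. For
small $e\in\C$ put
\[
G_e=G+\epsilon h\,,\qquad\epsilon=-G'(e)/h'(e)=G'(0)e^2+O(e^3)\,.
\]
If $e\neq0$, then $G_e$ has polar divisor $P+p_0$, and the point $p_e$ with
coordinate $e$ is a simple critical point of $G_e$. The points of $D$
continue to a set $D_e$ of simple critical points of $G_e$. Hence
$(G_e,D_e\cup\{p_e\})$ is admissible.

Consider the divisors $E_e=2D_e+2p_e-P-p_0$, including the limit
$E_0=2D-P+p_0$. Near $p_0$ we write $\Theta\in H^0(K(E_e))^2$ as
\[
\Theta=\Phi(z)\,\frac{z\,dz}{(z-e)^2}\,,\qquad\text{so that}\qquad
\Res_{p_e}\Theta=\Phi(e)+e\Phi'(e)\,.
\]
The formula for the residue remains valid at $e=0$. Therefore the maps
$\Lambda_e$ of the new pairs extend continuously to $e=0$. The limit
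$\Lambda_0$ consists of $\Res_{p_0}$ and of the expressions defining
$\Lambda$. It is onto, since $\Lambda$ is onto and $H^0(K(E_0))$ contains a
form with a pole at $p_0$. Its kernel is $\V$. Thus the new pair is
regular for small $e\ne0$, and there are $\Theta_e\in\ker\Lambda_e$
converging to $\Theta^0$.

Outside any fixed neighborhood of $p_0$ the section $\Theta_e$ has no
zeros when $e$ is small. Near $p_0$ its coefficient $\Phi_e$ converges to
$z\Theta^0(z)$. The residue condition gives the expansion
\[
\Phi_e(z)=(z-2e)\,a_e+(z-e)^2b_e+O(|z-e|^3)\,,
\]
uniformly in $e$, where $a_e\to\Theta^0(0)$ and $b_e\to(\Theta^0)'(0)$.
Hence
\[
\det(a_e,\Phi_e(z))=(z-e)^2\bigl(\det(a_e,b_e)+O(|z-e|)\bigr)\,.
\]
On a fixed small disc this vanishes only at $z=e$, where
$\Phi_e(e)=-ea_e\ne0$. So $\Theta_e$ is immersive.

By Hurwitz's theorem each spare point of $\Theta^0$ has a spare point of
$\Theta_e$ nearby. Moreover, $\det(\Phi_e,\Phi_e')$ converges to
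$z^2\det(\Theta^0,(\Theta^0)')$ and thus has two zeros near $p_0$. One of
them is $e$. It is simple, since the derivative there is
$-2e\det(a_e,b_e)$. The other zero is a new spare point.
\end{proof}

The second construction turns spare points into ends. The resulting
pair need not be regular, so all these ends are created in one step.

\begin{lemma}\label{l:lower}
Let $(G,D)$ be regular, and let $\Theta^0\in\V$ be immersive with
$\tilde G$ not constant and with $j$ distinct spare points. Then $M$
carries a minimal immersion with $n+j$ planar ends whose Gau{\ss} maps
have the degrees $d+2j$ and $\tilde d$.
\end{lemma}

\begin{proof}
After a rotation we may assume that the spare points avoid $P$, and we
choose the cycles $\gamma_i$ away from them. Fix a coordinate $z$ near
each spare point $p_i^0$ and identify forms there with their
coefficients of $dz$. As $p_i^0$ is critical for $\tilde G$ and
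$\Theta^0(p_i^0)\ne0$, there is a unique $\lambda_i^0\in\C$ with
\[
(\Theta^0)'(p_i^0)+\lambda_i^0\,\Theta^0(p_i^0)=0\,.
\]
Let $x=(p_i,\lambda_i)_{i=1}^j$ vary in a small closed ball
$B\subset\C^{2j}$ centered at $x^0=(p_i^0,\lambda_i^0)$. Since
$H^1(\mathcal O(P))=0$, we can choose $h_x\in H^0(\mathcal O(P+2\sum p_i))$,
depending continuously on $x$, with principal part
\[
(z-p_i)^{-2}+\lambda_i(z-p_i)^{-1}
\]
at each $p_i$. For small $\epsilon\neq0$ the function
$G_{\epsilon,x}=G+\epsilon h_x$ has polar divisor $P+2\sum p_i$. The set
$D$ continues to a set $D_{\epsilon,x}$ of its critical points.

Define $\Lambda_{\epsilon,x}$ on $H^0(K(2D_{\epsilon,x}-P))^2$ by the formula
for $\Lambda$, with $G_{\epsilon,x}$ and $D_{\epsilon,x}$ in place of $G$ and
$D$. These maps are continuous in $(\epsilon,x)$, and
$\Lambda_{0,x}=\Lambda$ is onto. Hence, for small $\epsilon$, there is a
continuous family $\Theta_{\epsilon,x}\in\ker\Lambda_{\epsilon,x}$ with
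$\Theta_{0,x}=\Theta^0$. These sections have no zeros. The residue of
$G_{\epsilon,x}\Theta_{\epsilon,x}$ at $p_i$ is $\epsilon$ times the $i$--th
component of
\[
\Psi_\epsilon:B\to(\C^2)^j\,,\qquad
\Psi_\epsilon(x)=\bigl(\Theta_{\epsilon,x}'(p_i)
+\lambda_i\Theta_{\epsilon,x}(p_i)\bigr)_{i=1}^j\,.
\]
The map $\Psi_0$ is holomorphic. The critical points of $\tilde G$ are
isolated, so $x^0$ is the only zero of $\Psi_0$ if $B$ is small. An
isolated zero of a holomorphic map has positive Brouwer degree.
Therefore $\Psi_\epsilon$ has a zero $x\in B$ for every sufficiently small
$\epsilon$.

Fix such a pair $(\epsilon,x)$ with $\epsilon\ne0$. The forms
$\Theta_{\epsilon,x}$ and $G_{\epsilon,x}\Theta_{\epsilon,x}$ can now have
residues only at the continuations of $a$ and $b$. By the residue
theorem these vanish too. The period conditions \eqref{e:periods} hold
by construction, so \eqref{e:matrix} defines a minimal immersion. It has
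planar ends at $D_{\epsilon,x}$. It also has a planar end at each $p_i$,
where $\Theta_{\epsilon,x}$ is holomorphic and nonzero and
$G_{\epsilon,x}\Theta_{\epsilon,x}$ has a double pole without residue. Its
first Gau{\ss} map has degree $d+2j$. By Lemma~\ref{l:degrees} the second
has degree $\tilde d$.
\end{proof}

\section{Willmore surfaces with prescribed normal bundle}
We can now solve the existence problem for minimal surfaces with planar
ends.

\begin{theorem}\label{t:exist}
Let $M$ be a compact Riemann surface of genus $g$, let $v$ be even, and
let $n$ be an integer with
\[
n\ge|v|-2\deg K\qquad\text{and}\qquad n\ge16g-4-|v|\,.
\]
Then $M$ carries a conformal minimal immersion into $\R^4$ with $n$ planar
ends and normal bundle degree $v$ which is not a twistor projection. If
$|v|\ge10g-4$, the second inequality follows from the first.
\end{theorem}

\begin{proof}
For each $d\ge\max(3,2g+1)$ there is a function $G$ of degree $d$ as in
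Lemma~\ref{l:base}. Indeed, a line bundle of degree $d$ is very ample and
nonspecial, and its complete linear system has dimension at least two.
Vanishing to order three at a point imposes at least two conditions,
and three conditions at all but finitely many points. Hence the divisors
with a point of multiplicity at least three form a set of codimension
at least two. A general pencil avoids this set and has no base points.
We let $\infty$ be a regular value of the resulting map.

Put $k=|v|/2$. If $k\ge5g-2$, apply Lemma~\ref{l:base} with
$d=k-3g+3$. This gives a regular pair with an immersive element and with
$2d+2g-2=|v|-2\deg K$ ends. Repeated use of Lemma~\ref{l:raise} yields
every larger number of ends with the same $k$.

If $k<5g-2$, then $g\ge1$. Put $j=5g-2-k$ and apply Lemma~\ref{l:base} with
$d=2g+1$. The resulting pair has $6g$ ends, and its number \eqref{e:k} is
$k+j$. By hypothesis $n-6g-j\ge j$. After using Lemma~\ref{l:raise}
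exactly $n-6g-j$ times we have a regular pair with $n-j$ ends and an
immersive element with at least $j$ spare points. Its Gau{\ss} maps
satisfy $\tilde d-d=2(k+j)$. Lemma~\ref{l:lower} now gives $n$ ends and
lowers this difference to $2k$.

In both cases neither Gau{\ss} map is constant. By
Lemma~\ref{l:degrees} the surface is not a twistor projection and, after
a reflection if necessary, has normal bundle degree $v$.
\end{proof}

\begin{rem}\label{r:twistor}
Twistor projections of energy $4\pi n$ exist on $M$ for every
$n\ge2g+1$. Let $D$ be any set of $n$ points. Since $\mathcal O(D)$ is very
ample, the forms $du$ with $u\in H^0(\mathcal O(D))$ have no common zero as
sections of $K(2D)$. For a general pair $u_1,u_2$ the map
$F=(u_1,\bar u_2)$ is therefore a minimal immersion with $n$ planar ends
and $G=0$. By Lemma~\ref{l:degrees} it is a twistor projection with
$|v|=2n+\deg K$.
\end{rem}

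\begin{proof}[Proof of Theorem A]
A twistor projection of energy $4\pi n$ has $|v|=2n+\deg K$ by
\eqref{e:friedrich}. Any other surface of holomorphic type has
$|v|\le n+2\deg K$ by Lemma~\ref{l:degrees}. Conversely, the first
alternative is realized by Remark~\ref{r:twistor} and the second by
Theorem~\ref{t:exist}.
\end{proof}

\begin{proof}[Proof of Theorem B]
By \cite[Theorem 4.1]{LPP}, a Willmore torus in $S^4$ with $v\ne0$ is a
twistor projection or an inverted minimal torus with planar ends.

In the first case the energy is $2\pi|v|$, and the twistor lift is a
holomorphic curve of degree $|v|/2$. A nonconstant map of degree at most
two from a torus to $\CP^3$ is a branched covering of a line, so it is
not an immersion. Hence $|v|\ge6$. All these values occur by
Remark~\ref{r:twistor}.

If the torus is not a twistor projection, its energy is $4\pi n$ with
$n\ge|v|$ by Lemma~\ref{l:degrees}. Its Gau{\ss} map of smaller degree is
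a nonconstant elliptic function of degree $n-|v|/2$. Thus
$n\ge2+|v|/2\ge3$.

It remains to realize each $n\ge\max(3,|v|)$. For $|v|\ge6$ this is
Theorem~\ref{t:exist}. For $|v|=4$ we obtain $n=4$ from Lemma~\ref{l:base},
with $G$ a M\"obius transform of $\wp$. For $|v|=2$ we obtain $n=3$ from
Lemma~\ref{l:three}. In both cases Lemma~\ref{l:raise} supplies all larger
$n$.
\end{proof}

Finally, we combine the existence theorem with the Pl\"ucker estimates.
This determines the bottom of the set of all critical values for large
normal bundle degree.

\begin{cor}\label{c:gap}
Let $M$ be a compact Riemann surface of genus $g$ and let $v$ be even
with $|v|\ge10g-4$. Among the numbers less than $6\pi(|v|-3\deg K)$, the
energies of conformal Willmore immersions $M\to S^4$ with normal bundle
degree $v$ are precisely
\[
2\pi(|v|-\deg K)\qquad\text{and}\qquad4\pi n\ \text{ with }\ n\ge|v|-2\deg K\,.
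\]
The least energy of such an immersion which is not a twistor projection
is $4\pi(|v|-2\deg K)$. It is attained exactly by the inverted minimal
surfaces for which the Gau{\ss} map of smaller degree is not constant,
has only simple critical points, and has an end at each of them.
\end{cor}

\begin{proof}
By Lemma~\ref{l:pluecker}, every Willmore immersion in the given energy
range is of holomorphic type. The list then follows from
\eqref{e:friedrich}, Lemma~\ref{l:degrees}, Theorem~\ref{t:exist} and
Remark~\ref{r:twistor}. Since $|v|>5\deg K$, the number $4\pi(|v|-2\deg K)$
lies in this range. The last claim is the equality case of the estimate
$n\le2d+\deg K$ in the proof of Lemma~\ref{l:degrees}.
\end{proof}

\end{document}
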